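\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\al\alpha
\newcommand\be\beta
\newcommand\de\delta
\newcommand\la\lambda
\newcommand\thalf{\tfrac12}
\newcommand\wt\widetilde
\newcommand{\hyp}[5]{\,\mbox{}_{#1}F_{#2}\!\left(
  \genfrac{}{}{0pt}{}{#3}{#4};#5\right)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\Proof{\noindent{\bf Proof}\quad}

\begin{document}
\title{A short proof of the Cagliero--Koornwinder matrix inverse
involving Jacobi polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cagliero \& Koornwinder inverted the lower triangular matrix with entries
$P_{m-n}^{(\al+n,\be+n)}(x)$. A short proof of their theorem is given,
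valid for all complex $\al,\be$. Starting from the definition of the
Jacobi polynomials, it needs only the binomial series and one logarithmic
derivative. The same argument inverts a four-parameter family of matrices,
which also covers inversions due to Brown \& Roman and to
Nasri, Simonian \& Guillemin.
\end{abstract}

\section{Introduction}
The subject of this note is the main theorem of Cagliero \& Koornwinder
\cite[Theorem 4.1]{CK}, restated below as Theorem \ref{main}.
It concerns a lower triangular matrix $L$ of Jacobi polynomials, depending on
parameters $\al,\be$, and it expresses each entry of the inverse $M$
by two Jacobi polynomials. The case $\al=\be=1$ goes back to
Brega \& Cagliero \cite{BC}, and the case $\al=\be=\thalf$ settled a question
of Koelink, van Pruijssen \& Rom\'an \cite{KPR}.

The proof in \cite{CK} passes through two convolution formulas for Jacobi
polynomials and a contiguous relation. For $\al=\be$ there is a second proof
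by Aldenhoven \cite[Example 4.1]{Al}, as a limit case of an argument with
Sears' transformation and $q$-Racah polynomials. We know of no other proof
for general $\al,\be$. In the proof given here, the rows of $L$ and the
columns of $M$ are read as coefficient sequences of elementary Laurent series.
One identity for a logarithmic derivative is then used twice. First it merges
the two terms of $M$ into one and cancels their denominator. Next it shows
that an off-diagonal entry of $LM$ is the residue of a derivative, hence zero.

The tools are classical. Inversion of matrices by extraction of coefficients
is the method of Egorychev \cite{Eg}. The residue argument is familiar from
proofs of the Lagrange inversion formula, see Hofbauer \cite[\S1]{Ho} and
Gessel \cite{Ge}, and Krattenthaler \cite{Kr} developed it into a general
operator method. Nasri, Simonian \& Guillemin \cite{NSG} applied generating
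functions to a different family of hypergeometric matrices, of which the
inverse also has two terms. Our contribution is the observation that the
two-term expression for $M$ in \cite{CK} is just the coefficient form of the
differential equation on which the residue argument rests.
No result from these references is needed in the proof.

Section \ref{prelim} derives the one generating function which will be used.
The theorem is stated in Section \ref{result} and proved in
Section \ref{proof}, which closes with a comparison with \cite{CK}.
Some by-products are collected in Section \ref{further}. That section can be
omitted by a reader who only wants the proof.

\section{Preliminaries about a generating function}
\label{prelim}
For $\al,\be,x\in\CC$ and $n=0,1,2,\ldots$ the Jacobi polynomial is defined by
its terminating hypergeometric series \cite[(2.1)]{CK}, which we write with
binomial coefficients:
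\begin{equation}
P_n^{(\al,\be)}(x):=\sum_{k=0}^n\binom{n+\al}{n-k}\binom{n+\al+\be+k}{k}
\left(\frac{x-1}2\right)^k.
\label{def}
\end{equation}
It is a polynomial in $\al,\be,x$. For $n<0$ we put $P_n^{(\al,\be)}(x):=0$.

We work with formal Laurent series in $t$ having finitely many negative
powers. A prime denotes $d/dt$, and $[t^n]\,f$ is the coefficient of $t^n$
in $f$. Put
\[
u:=1+\thalf(x+1)t,\qquad v:=1+\thalf(x-1)t,
\]
and define complex powers of $u$ and $v$ by the binomial series.
Because $u=v+t$, we have
\[
u^av^b=\sum_{j\ge0}\binom aj\,t^j\,v^{a+b-j}
=\sum_{j,k\ge0}\binom aj\binom{a+b-j}k\left(\frac{x-1}2\right)^k t^{j+k}.
\]
Taking $j=n-k$ and comparing with \eqref{def} gives
\begin{equation}
[t^n]\,u^av^b=P_n^{(a-n,b-n)}(x)\qquad(n\in\ZZ,\;a,b\in\CC).
\label{gf}
\end{equation}
This well-known generating function is equivalent to
Szeg\H{o} \cite[(4.3.2)]{Sz}.

\section{Main result}
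\label{result}
All matrices will be lower triangular with rows and columns indexed by $\ZZ$,
so each entry of a product is a finite sum.

\begin{theorem}[Cagliero \& Koornwinder]
\label{main}
Let $\al,\be,x\in\CC$ and, for $m,n\in\ZZ$, put
\begin{align}
L_{m,n}&:=P_{m-n}^{(\al+n,\be+n)}(x),
\label{L}\\
M_{m,n}&:=\frac{m+\be}{n+\al}\,P_{m-n}^{(-\al-m,-\be-m)}(x)
+\frac{\al-\be}{n+\al}\,P_{m-n}^{(-\al-m,-\be-m-1)}(x).
\label{M}
\end{align}
The singularity of $M_{m,n}$ at $\al=-n$ is removable and, with $M_{m,n}$
defined there by continuity,
\[
LM=I=ML.
\]
\end{theorem}

\section{Computation proving Theorem \ref{main}}
\label{proof}
Put
\[
f_n:=t^n\,u^{-\al-n}\,v^{-\be-n}\quad(n\in\ZZ),\qquad
h:=\frac1u+\frac1v-1.
\]
Since $tu'=u-1$ and $tv'=v-1$, logarithmic differentiation gives
\begin{equation}
\frac{tf_n'}{f_n}
=n-(\al+n)\Bigl(1-\frac1u\Bigr)-(\be+n)\Bigl(1-\frac1v\Bigr)
=(n+\al)h-\be-\frac{\al-\be}v\,.
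\label{key}
\end{equation}
By \eqref{gf} and $[t^k]\,tf_n'=k\,[t^k]\,f_n$, the definitions \eqref{L}
and \eqref{M} read
\begin{equation}
L_{m,k}=[t^{-k}]\,\frac1{f_m}\,,\qquad
M_{k,n}=\frac1{n+\al}\,[t^k]\Bigl(tf_n'+\be f_n+\frac{\al-\be}v\,f_n\Bigr)
=[t^k]\,hf_n,
\label{entries}
\end{equation}
where the last equality is \eqref{key}. The final expression is a polynomial
in $\al$, so it removes the singularity and represents $M_{k,n}$ for all
$\al$. Multiplication of the two series yields
\[
(LM)_{m,n}=\sum_kL_{m,k}\,M_{k,n}=[t^0]\,\frac{hf_n}{f_m}\,.
\]
For $m=n$ this is $[t^0]\,h=1$. For $m\ne n$ subtract \eqref{key} with index
$m$ from \eqref{key} with index $n$. This gives
\begin{equation}
t\,\Bigl(\frac{f_n}{f_m}\Bigr)'=(n-m)\,\frac{hf_n}{f_m}\,.
\label{diff}
\end{equation}
A series of the form $tg'$ has constant term zero, so $(LM)_{m,n}=0$.
Hence $LM=I$.

By triangularity, restricting the indices to a finite interval of $\ZZ$
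respects matrix products. For finite square matrices a right inverse is a
left inverse, so also $ML=I$.\qed

\begin{remark}
In \cite{CK} the Rodrigues formula is combined with the Leibniz rule and with
a weighted variant of that rule (Lemma 5.1 there) to obtain two convolution
formulas \cite[(4.1), (4.2)]{CK}. Three specializations of these are added.
The outcome is a combination of $P_n^{(0,0)}$, $P_{n-1}^{(0,0)}$ and
$P_n^{(0,-1)}$, which vanishes by a quoted contiguous relation.
The singularity is removed by a separate expansion \cite[Remark 4.2]{CK}.

Of these steps, the first convolution formula survives above as the law of
exponents for $u$ and $v$. The weighted Leibniz rule, the second convolution
formula, the final cancellation and the separate treatment of $\al=-n$ are
all replaced by \eqref{key}. The saving comes from merging the two terms
of $M$ before summing over $k$.
\end{remark}

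\begin{remark}
The series $h$ is explained by $h=tz'/z$, where
$z:=f_{n+1}/f_n=t/(uv)$. Thus the step \eqref{diff} is the classical
evaluation $[t^{-1}]\,z^{n-m-1}z'=\de_{m,n}$ behind Lagrange inversion.
The same series $h$ appears in the proof of \cite[Proposition 7.1]{CK}, and
the formula $M_{k,n}=[t^k]\,hf_n$ is equivalent to the factorization of $M$ in
\cite[Remark 7.3]{CK}. There it is obtained as a consequence of the theorem
and of further identities.
\end{remark}

\section{Further matrix inverses involving Jacobi polynomials}
\label{further}
First we note two consequences of \eqref{entries}.
From $uvh=1-(u-1)(v-1)=1+\tfrac14(1-x^2)t^2$ and \eqref{gf} we get a form of
the inverse without denominator:
\[
M_{m,n}=P_{m-n}^{(-\al-m-1,-\be-m-1)}(x)
+\frac{1-x^2}4\,P_{m-n-2}^{(-\al-m+1,-\be-m+1)}(x).
\]
Next, \cite[Remark 4.7]{CK} asks for two simple systems of functions having
$L$ and $M$ as connection matrices. If formal infinite expansions are
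admitted, then $\{t^n\}$ and $\{hf_n\}$ are such systems, since
\eqref{entries} and $ML=I$ give
\[
hf_n=\sum_{k\ge n}M_{k,n}\,t^k,\qquad t^n=\sum_{k\ge n}L_{k,n}\,hf_k.
\]

The proof in Section \ref{proof} still works if the exponents of $u$ and $v$
run through arbitrary arithmetic progressions.

\begin{proposition}
\label{four}
For $\al,\be,\mu,\nu,x\in\CC$ put $a_n:=\al+\mu n$, $b_n:=\be+\nu n$ and
$c:=\nu\al-\mu\be$. Then the matrices with entries
\begin{align*}
\wt L_{m,n}&:=P_{m-n}^{(a_m-m+n,\,b_m-m+n)}(x),\\
\wt M_{m,n}&:=\frac{a_m-c}{a_n}\,P_{m-n}^{(-a_n-m+n,\,-b_n-m+n)}(x)
+\frac c{a_n}\,P_{m-n}^{(-a_n-m+n,\,-b_n-m+n-1)}(x)
\end{align*}
are mutually inverse. For $a_n=0$ the entry $\wt M_{m,n}$ is defined by
continuity in $\al$.
\end{proposition}
\Proof
Put $U:=1-1/u$ and $V:=1-1/v$, and now take
$f_n:=t^nu^{-a_n}v^{-b_n}$ and $h:=1-\mu U-\nu V$. Then
\[
\frac{tf_n'}{f_n}=nh-\al U-\be V,\qquad\mbox{hence}\qquad
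\mu\,\frac{tf_n'}{f_n}+\al-c+\frac cv=a_nh.
\]
By \eqref{gf} and the second identity we have
$\wt L_{m,k}=[t^{-k}]\,(1/f_m)$ and $\wt M_{k,n}=[t^k]\,hf_n$.
The first identity implies \eqref{diff}, and the proof ends as in
Section \ref{proof}.\qed

\bigskip
Theorem \ref{main} is the case $\mu=\nu=1$. Two other special cases of
Proposition \ref{four} occur in the literature.
\begin{enumerate}
\item
Let $\al=\be$ and $\mu=\nu$, so that $c=0$, and assume that $x\ne\pm1$ and
that no $a_k$ vanishes.
Write $uv=1-2y\rho t+\rho^2t^2$ with $\rho^2=\tfrac14(x^2-1)$ and
$y=-x/(2\rho)$. The generating function of the Gegenbauer polynomials says that
$[t^k]\,(uv)^{-\la}=\rho^k\,C_k^{(\la)}(y)$. Therefore
$(\wt M\wt L)_{n,0}=\de_{n,0}$ becomes
\[
\sum_{k=0}^n\frac{\al}{\al+\mu k}\,C_k^{(-\al-\mu k)}(y)\,
C_{n-k}^{(\al+\mu k)}(y)=\de_{n,0}.
\]
After a change of sign of $\al$ and $\mu$ this is the formula of
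Brown \& Roman \cite{BR} in the form quoted in \cite[Remark 4.6]{CK}.
\item
Let $\mu+\nu=1$. For generic values of the parameters, the expansion preceding
\eqref{gf}, read as a sum over $j$, gives
\[
\wt L_{m,n}=\left(\frac{x-1}2\right)^{m-n}\binom{\al+\be+m}{m-n}
\hyp21{n-m,\,-\al-\mu m}{-\al-\be-m}{\frac2{1-x}}.
\]
Up to diagonal factors on the left and right and a renaming of the variables,
this is the matrix inverted by Nasri, Simonian \& Guillemin
\cite[Theorem 2.2]{NSG}. Their Corollary~2.1 contains the generating
functions of the columns of the inverse in this case.
\end{enumerate}

\end{document}
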